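\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}

\begin{document}

\title{Decay of correlations for non-H\"older observables\\ without coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lynch's theorem on decay of
correlations for non-H\"older observables on Young towers. A compactness
argument shows that regular densities converge to equilibrium. Averaging over
cylinders then gives one scalar inequality, which turns this convergence into
an exponential or polynomial rate. No coupling, spectral theory or renewal
theorem is used, and Young's estimates for H\"older observables are proved
along the way.

The argument also sharpens Lynch's exponents: variations of order
$n^{-\gamma}$ contribute only $n^{-\gamma}$ to the correlations, whatever the
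size of the observable.
\end{abstract}

\section{Introduction}

Let $f:X\to X$ preserve a probability measure $\mu$. The \emph{correlation
function} of two bounded observables is
\[ \mathcal{C}_n(\varphi,\psi;\mu)=\left|\int(\varphi\circ f^n)\psi\,d\mu
   -\int\varphi\,d\mu\int\psi\,d\mu\right|. \]
For non-uniformly expanding maps modelled by a \emph{tower}, Young \cite{Y2}
bounded $\mathcal{C}_n$ in terms of the tail of a return time, provided $\psi$
is H\"older continuous. Lynch \cite[Theorem 6]{Ly} extended her result to much
weaker moduli of continuity. His proof reworks Young's coupling so that the
proportion of mass matched at each step may tend to zero. It takes from
\cite{Y2} the existence of a mixing invariant measure and the estimates on
simultaneous returns of two orbits.

Our purpose is to prove Lynch's theorem directly from the definition of a
tower. An irregular observable can be handled by averaging it over cylinders,
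once the rate of mixing for regular densities is known. We observe that the
same averaging also \emph{determines} that rate, so that no second mechanism
is needed. The proof occupies \S\S\ref{compact}--\ref{correlations} and
quotes nothing beyond basic measure theory.

\section{Statement of results}
\label{results}

We begin with the form the estimate takes on a metric space $(X,d)$. For
$\psi:X\to\mathbb{R}$ and $0<\varepsilon\le\infty$, let
$\mathcal{R}_\varepsilon(\psi)$ be the supremum of $|\psi(x)-\psi(y)|$ over
pairs with $d(x,y)\le\varepsilon$. A tower $F:\Delta\to\Delta$, with its
return time $R$, separation time $s$ and measures $m_0$ and $\nu$, is described
in \S\ref{towers}. We say that it \emph{models} $f:X\to X$ if there are a
measurable map $\pi:\Delta\to X$ and constants $C_\pi>0$, $\lambda\in(0,1)$
with
\begin{equation}\label{proj}
 \pi\circ F=f\circ\pi,\qquad d(\pi x,\pi y)\le C_\pi\lambda^{s(x,y)}.
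\end{equation}

\begin{theorem}\label{mapthm}
Let $f$ be modelled by a tower with $m_0\{R>n\}=\mathcal{O}(n^{-\alpha})$,
$\alpha>1$, and let $\mu=\pi_*\nu$. There are $C>0$ and $\theta\in(0,1)$ such
that, for all bounded measurable $\varphi,\psi$ and all $n\ge1$,
\[ \mathcal{C}_n(\varphi,\psi;\mu)\le C\|\varphi\|_\infty
 \left(\mathcal{R}_{C\theta^n}(\psi)+\mathcal{R}_\infty(\psi)\,n^{1-\alpha}
 \right). \]
If $m_0\{R>n\}$ decays exponentially, $n^{1-\alpha}$ may be replaced by
$\theta^n$.
\end{theorem}

For example, the Manneville--Pomeau map $x\mapsto x+x^{1+1/\alpha}$ (mod $1$),
$\alpha>1$, is modelled by a tower with tail $\mathcal{O}(n^{-\alpha})$; see
\cite{Y2} and \cite[\S13]{Ly}. An observable with
$\mathcal{R}_\varepsilon(\psi)=\mathcal{O}(|\log\varepsilon|^{-\gamma})$
therefore has correlations $\mathcal{O}(n^{-\gamma}+n^{1-\alpha})$, for any
$\gamma>0$.

\section{Young's tower}
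\label{towers}

The setting is that of \cite{Y2,Ly}. Let $(\Delta_0,m_0)$ be a finite measure
space, normalised so that $m_0(\Delta_0)=1$, with an at most countable
partition $\mathcal{P}=\{\Delta_{0,i}\}$. Let $G:\Delta_0\to\Delta_0$ map each
$\Delta_{0,i}$ bijectively and bimeasurably onto $\Delta_0$, with Jacobian
$0<JG<\infty$. We assume that $\mathcal{P}$ is generating, so that the
partitions $G^{-j}\mathcal{P}$, $j\ge0$, generate the $\sigma$-algebra mod $0$.
Let $R:\Delta_0\to\{1,2,\dots\}$ take a constant value $R_i$ on each
$\Delta_{0,i}$. The tower is
\[ \Delta=\{(z,l):z\in\Delta_0,\ 0\le l<R(z)\},\qquad
 F(z,l)=\begin{cases}(z,l+1),& l+1<R(z),\\ (Gz,0),& l+1=R(z).\end{cases} \]
We identify $\Delta_0$ with level $0$, so that $G=F^R$, and let $m$ be the
measure which is a copy of $m_0$ on each level.

For $z,w\in\Delta_0$, the \emph{separation time} $s(z,w)$ is the first $j\ge0$
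at which $G^jz$ and $G^jw$ lie in distinct elements of $\mathcal{P}$. We put
$s((z,l),(w,l))=s(z,w)$, and $s=0$ for points on different levels. Three
conditions are imposed.
\begin{itemize}
\item \emph{Bounded distortion:} there are $C_0>0$ and $\beta\in(0,1)$ such
that
\[ |JG(z)/JG(w)-1|\le C_0\beta^{s(Gz,Gw)}
   \quad\text{whenever } s(z,w)\ge1. \]
\item \emph{Aperiodicity:} $\gcd\{R_i\}=1$.
\item \emph{Finiteness:} $m(\Delta)=\int R\,dm_0<\infty$.
\end{itemize}
As usual, a null set is discarded so that the pointwise assumptions hold
everywhere, and all functions are measurable. An \emph{acip} is an invariant
probability measure absolutely continuous with respect to $m$.

The \emph{variations} of a bounded function $\psi:\Delta\to\mathbb{R}$ are
\[ v_k(\psi)=\sup\{|\psi(x)-\psi(y)|:s(x,y)\ge k\},\qquad k\ge0. \]
Here is the main result.

\begin{theorem}\label{towerthm}
The map $F$ has a unique acip $\nu$, which is equivalent to $m$ and mixing. For
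each bounded $\psi$ there is a sequence $u_n(\psi)\to0$ with
\[ \mathcal{C}_n(\varphi,\psi;\nu)\le\|\varphi\|_\infty\,u_n(\psi)
   \quad\text{for all }\varphi\in\mathcal{L}^\infty(\Delta,m). \]
There are $C>0$ and sequences $k_n\to\infty$, $r_n\to0$, all independent of
$\psi$, such that
\begin{equation}\label{main}
 u_n(\psi)\le C\left(v_{k_n}(\psi)+v_0(\psi)\,r_n\right),\qquad n\ge1.
\end{equation}

\emph{Case 1:} If $m_0\{R>n\}$ decays exponentially, we may take
$k_n=\lceil cn\rceil$ and $r_n=\theta^n$, for some $c>0$ and $\theta\in(0,1)$.

\emph{Case 2:} If $m_0\{R>n\}=\mathcal{O}(n^{-\alpha})$ with $\alpha>1$, we may
take $k_n=\lceil cn\rceil$ and $r_n=n^{1-\alpha}$, for some $c>0$.
\end{theorem}

Lynch states his rates for four classes of observables, (V1)--(V4).
Substituting them in (\ref{main}) gives the following, where $v_n=v_n(\psi)$
and $u_n=u_n(\psi)$.

\begin{corr}\label{classes}
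In Case 1:
\begin{itemize}
\item (V1) if $v_n$ decays exponentially, so does $u_n$;
\item (V2) if $v_n=\mathcal{O}(e^{-n^\gamma})$, $0<\gamma<1$, then
 $u_n=\mathcal{O}(e^{-n^{\gamma'}})$ for all $\gamma'<\gamma$;
\item (V3) if $v_n=\mathcal{O}(e^{-(\log n)^\gamma})$, $\gamma>1$, then
 $u_n=\mathcal{O}(e^{-(\log n)^{\gamma'}})$ for all $\gamma'<\gamma$;
\item (V4) if $v_n=\mathcal{O}(n^{-\gamma})$, $\gamma>0$, then
 $u_n=\mathcal{O}(n^{-\gamma})$.
\end{itemize}
In Case 2, if $v_n=\mathcal{O}(n^{-\gamma})$, $\gamma>0$, then
$u_n=\mathcal{O}(\max(n^{1-\alpha},n^{-\gamma}))$.
\end{corr}

The first three bounds are those of \cite[Theorem 6]{Ly}. In place of the last
two, that theorem has $n^{1-\zeta\gamma}$ for $\gamma>1/\zeta$, and
$\max(n^{1-\alpha},n^{2-\zeta\gamma})$ for $\gamma>2/\zeta$, the latter with an
extra factor $\log n$ when $\zeta\gamma=\alpha+1$. There $\zeta\in(0,1)$
depends on the tower and on a bound for $v_0(\psi)$. Our bounds imply these
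for every $\zeta\in(0,1)$, so Theorem \ref{towerthm} contains the whole of
Lynch's theorem. His Central Limit Theorem extends in the same way.

\begin{corr}\label{clt}
Suppose that $m_0\{R>n\}=\mathcal{O}(n^{-\alpha})$ with $\alpha>2$, that
$\sum_{n\ge0}v_n(\psi)<\infty$, and that $\int\psi\,d\nu=0$. If $\psi$ is not a
coboundary, then $n^{-1/2}\sum_{j<n}\psi\circ F^j$ converges in distribution
under $\nu$ to a non-degenerate centred normal law.
\end{corr}

\section{Overview of method}

Let $L$ be the operator which pushes densities forward under $F$. Bounded
distortion provides a compact set $\mathcal{K}\subset\mathcal{L}^1(m)$ of
regular probability densities with $L\mathcal{K}\subset\mathcal{K}$. We study
the single sequence
\[ a_n=\operatorname{diam}L^n\mathcal{K}. \]
Compactness and aperiodicity give $a_n\to0$. The sets $L^n\mathcal{K}$ thus
shrink to a point, which is the invariant density.

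The uniform density on a cylinder enters $\mathcal{K}$ at the time $\tau$ when
that cylinder covers the base. At time $n$ it is therefore within $a_{n-\tau}$
of equilibrium. This bounds, in terms of $(a_n)$, the evolution of any function
written as a sum over cylinders.

We use this bound twice. First we apply it to the difference of two elements
of $L^N\mathcal{K}$, and obtain
\[ a_n\le\sum_{j\ge1}q_j\,a_{n-N-j}. \]
Since that difference is regular, the tail of $(q_j)$ is controlled by the
return times, uniformly in $N$. Since it has norm at most $a_N$, the total
mass of $(q_j)$ is small for large $N$. An induction then gives the rate of
decay of $a_n$. Secondly, we apply the bound to the average of an observable
over cylinders of length about $cn$, which gives (\ref{main}).

\section{Related work}

For H\"older observables, the rates in Theorem \ref{towerthm} are due to Young
\cite{Y1,Y2}. Other proofs use Birkhoff cones (Maume-Deschamps \cite{M}) or
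operator renewal theory (Sarig \cite{S}, Gou\"ezel \cite{G}, and, in a more
elementary form, Melbourne and Terhesiu \cite{MT}). The most direct earlier
proof we know is the coupling of Korepanov, Kosloff and Melbourne \cite{KKM}.
By repeated subtraction, they split a regular density into pieces which become
constant on the base at a random time, and then estimate the tail of that time.
Their method gives explicit constants, which our compactness argument does not.

For non-H\"older observables, Ullah and Vilarinho \cite{UV} have extended
Lynch's results, again by coupling, to induced maps without full branches.
Buzzi and Maume-Deschamps \cite{BM} treat towers with non-H\"older Jacobian.
Closest to our final step is the work of Ruziboev \cite{Ru} on invertible
systems. Following the approximation scheme of \cite{Y1}, he replaces
observables by functions constant on cylinders, and bounds correlations by a
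modulus of continuity plus the H\"older rate, which he quotes. So the shape of
(\ref{main}) is not new, and the improved exponents could also be reached by
combining such an approximation with \cite{Y2} or \cite{KKM}. That route needs
both the approximation and a full coupling argument. Here the coupling is
replaced by Propositions \ref{qual}--\ref{rates}.

Several of our ingredients are standard. The set $\mathcal{K}$ is a version of
the classes of densities in \cite{Y2} and \cite[\S4.2]{KKM}. Deducing
convergence from compactness and overlapping supports is classical for Markov
operators \cite{LLY,LM}. Approximation by locally constant functions is
familiar from symbolic dynamics \cite{B,P}. Lemma \ref{tails} is the truncation
argument of Fuk and Nagaev \cite{FN}; return times are also truncated in
\cite{MT}. The principle that qualitative convergence can force a rate is known
from the theory of quasi-compact operators \cite{IM}. The step we have not
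found elsewhere is Proposition \ref{key}, which makes this principle work on a
tower, for polynomial as well as exponential tails.

\section{Compactness}
\label{compact}

From now on $\|\cdot\|$ is the norm of $\mathcal{L}^1(\Delta,m)$. The transfer
operator, defined by
$\int(\varphi\circ F)h\,dm=\int\varphi\,Lh\,dm$, is given by
\begin{equation}\label{L}
 Lh(z,l)=h(z,l-1)\quad(l\ge1),\qquad
 Lh(z,0)=\sum_i\frac{h(z_i,R_i-1)}{JG(z_i)},
\end{equation}
where $z_i$ is the $G$-preimage of $z$ in $\Delta_{0,i}$. It is positive,
preserves integrals, and satisfies $\|Lh\|\le\|h\|$.

For $k\ge1$, the classes of the equivalence relation $s(x,y)\ge k$ are called
\emph{$k$-cylinders}. There are countably many, each of positive measure. The
time of the $k$th return to the base,
\[ \tau_k(z,l)=R(z)+R(Gz)+\dots+R(G^{k-1}z)-l\ \ge\ k, \]
is constant on each $k$-cylinder $A$, and $F^{\tau_k(A)}$ maps $A$ bijectively
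onto $\Delta_0$.

Put $D=C_0/(1-\beta)$ and $C_1=(1+D)e^D$. Let $\mathcal{K}$ be the set of
functions $g:\Delta\to[0,e^D]$ with $\int g\,dm=1$ which satisfy
\begin{equation}\label{reg}
 g(x)\le\exp\bigl(D\beta^{s(x,y)}\bigr)\,g(y)
\end{equation}
whenever $s(x,y)\ge1$.

\begin{lemma}\label{K}
\begin{enumerate}
\item $L\mathcal{K}\subset\mathcal{K}$.
\item For each $k$-cylinder $A$, the density $g_A=L^{\tau_k(A)}1_A/m(A)$ lies
in $\mathcal{K}$ and vanishes off $\Delta_0$.
\item Each $g\in\mathcal{K}$ has $v_k(g)\le C_1\beta^k$ for $k\ge0$, and
$\mathcal{K}$ is compact in $\mathcal{L}^1$.
\end{enumerate}
\end{lemma}

\emph{Proof:} If a probability density satisfies (\ref{reg}) for \emph{all}
$x,y\in\Delta_0$, then it is at most $e^D$ on $\Delta_0$, as we see by
integrating over $y$.

1. Let $g\in\mathcal{K}$. Above the base, $Lg$ inherits both bounds from $g$.
For $z,w\in\Delta_0$ we have $s(z_i,w_i)=s(z,w)+1$. Since $D\beta+C_0=D$, each
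term of the sum in (\ref{L}) satisfies (\ref{reg}) on all of $\Delta_0$. Hence
so does $Lg$.

2. On $\Delta_0$, the function $g_A$ is a multiple of $1/JG^k$ composed with an
inverse branch of $G^k$; elsewhere it is zero. By the chain rule and bounded
distortion it satisfies (\ref{reg}) on all of $\Delta_0$, because
$C_0(1+\beta+\dots+\beta^{k-1})\le D$.

3. We have $v_0(g)\le e^D$, and (\ref{reg}) gives
$v_k(g)\le e^D(1-e^{-D\beta^k})\le De^D\beta^k$ for $k\ge1$. Choose a point in
every cylinder. Any sequence in $\mathcal{K}$ has a subsequence converging at
these countably many points. By the bound on $v_k$ it converges everywhere, and
so in $\mathcal{L}^1$ by bounded convergence. The limit belongs to
$\mathcal{K}$. \hfill$\square$

\medskip
The set $\mathcal{D}=\{g-g':g,g'\in\mathcal{K}\}$ is also compact, and
$L\mathcal{D}\subset\mathcal{D}$. Define
\[ a_n=\operatorname{diam}L^n\mathcal{K}=\max_{h\in\mathcal{D}}\|L^nh\|
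   \quad(n\ge0),\qquad a_n=2\quad(n<0). \]
This sequence is non-increasing.

\begin{prop}\label{qual}
$a_n\to0$ as $n\to\infty$.
\end{prop}

\emph{Proof:} Let $a=\lim a_n$. Choose $h_n\in\mathcal{D}$ with
$\|L^{2n}h_n\|=a_{2n}$, and let $h\in\mathcal{D}$ be a limit point of
$(L^nh_n)$. For $0\le j\le n$ we have $a_{2n}\le\|L^jL^nh_n\|\le a_n$. Hence
\[ \|L^jh\|=a\quad\text{for every }j\ge0. \]

Suppose $a>0$. As $\int h\,dm=0$, the function $h$ takes both signs. As
$v_k(h)\to0$, its positive and negative parts $h^+$ and $h^-$ are each strictly
positive on some cylinder. Now $F^r\Delta_0\supset\Delta_0$ whenever $r$ is a
sum of values of $R$, and by aperiodicity every large integer is such a sum.
So for any cylinder $A$ we have $F^jA\supset\Delta_0$ for all large $j$. By
(\ref{L}), both $L^jh^+$ and $L^jh^-$ are then strictly positive on $\Delta_0$
for large $j$. This gives the contradiction
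\[ a=\|L^jh^+-L^jh^-\|<\|L^jh^+\|+\|L^jh^-\|=\|h\|=a. \]
\hfill$\square$

\medskip
The nested non-empty compact sets $L^n\mathcal{K}$ therefore have exactly one
common element $\rho$. Since $L\rho$ also lies in all of them, $L\rho=\rho$,
and $\nu=\rho m$ is an acip. By the definition of $a_n$,
\begin{equation}\label{toeq}
 \|L^ng-\rho\|\le a_n\qquad(g\in\mathcal{K},\ n\ge0).
\end{equation}
Also $\rho(z,l)=\rho(z,0)$ by (\ref{L}), and $\rho=L\rho$ satisfies (\ref{reg})
on all of $\Delta_0$. So $\rho>0$, and $\nu$ is equivalent to $m$.

\section{Convergence of measures}

\begin{lemma}\label{cyl}
Let $k\ge1$, and let $h\in\mathcal{L}^1$ be constant on each $k$-cylinder. Then
for all $n\ge0$,
\[ \left\|L^nh-\rho\int h\,dm\right\|\le\int|h|\,a_{n-\tau_k}\,dm. \]
\end{lemma}

\emph{Proof:} By the triangle inequality it is enough to treat $h=1_A/m(A)$ for
a $k$-cylinder $A$. If $n\ge\tau_k(A)$, apply (\ref{toeq}) to $g_A$. Otherwise
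the right side is $2$, and the bound is trivial. \hfill$\square$

\medskip
The right side tends to zero by dominated convergence. As $\mathcal{P}$ is
generating, the functions covered by the lemma are dense in $\mathcal{L}^1$.
Since $L$ is a contraction, it follows that
\begin{equation}\label{exact}
 \left\|L^nh-\rho\int h\,dm\right\|\to0
 \quad\text{for every }h\in\mathcal{L}^1.
\end{equation}
Taking $h$ to be an invariant density shows that $\nu$ is the only acip. Taking
$h=1_E\rho$ for measurable sets $E$ shows that $\nu$ is mixing.

Let $E_kh$ be the function obtained by averaging $h$ with respect to $m$ over
each $k$-cylinder, and let $E_0h$ be the average of $h$ over $\Delta$. Each
$E_k$ preserves integrals, contracts the $\mathcal{L}^1$ and supremum norms,
and satisfies $|h-E_kh|\le v_k(h)$. Define the summable sequence
\[ p_j=2C_1\sum_{k\ge1}\beta^{k-1}m\{\tau_k=j\},\qquad j\ge1. \]
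The next inequality is the main step of the proof.

\begin{prop}\label{key}
For all $n\ge N\ge0$,
\[ a_n\le\sum_{j\ge1}\min(2ja_N,\,p_j)\;a_{n-N-j}. \]
\end{prop}

\emph{Proof:} Choose $h\in L^N\mathcal{D}$ with $\|L^{n-N}h\|=a_n$. Then
$\|h\|\le a_N$. Also $h\in\mathcal{D}$, so $E_0h=0$ and
$v_k(h)\le2C_1\beta^k$. Thus $h$ is the uniformly convergent sum of the
functions $d_k=E_kh-E_{k-1}h$, $k\ge1$. Each $d_k$ is constant on
$k$-cylinders, has integral zero, and satisfies
\begin{equation}\label{dk}
 \|d_k\|\le2a_N,\qquad |d_k|\le v_{k-1}(h)\le2C_1\beta^{k-1}.
\end{equation}
Apply Lemma \ref{cyl} to each $d_k$, and group the terms by the value of
$\tau_k$. Since $\tau_k\ge k$, we get
\[ a_n\le\sum_{k\ge1}\int|d_k|\,a_{n-N-\tau_k}\,dm
 =\sum_{j\ge1}a_{n-N-j}\sum_{k=1}^{j}\int_{\{\tau_k=j\}}|d_k|\,dm. \]
The inner sum is at most $2ja_N$ by the first bound in (\ref{dk}), and at most
$p_j$ by the second. \hfill$\square$

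\section{Return time estimates}

We need one fact about return times: most orbits return to the base at least
a fixed proportion of the time.

\begin{lemma}\label{tails}
In Cases 1 and 2 there is $c_0>0$ such that the sequences
\[ m\{\tau_{\lceil c_0n\rceil}>n\}\qquad\text{and}\qquad\sum_{j>n}p_j \]
decay exponentially in Case 1, and are $\mathcal{O}(n^{1-\alpha})$ in Case 2.
\end{lemma}

\emph{Proof:} For $i\ge1$ let $X_i=\tau_{i+1}-\tau_i=R\circ F^{\tau_i}$. On an
$i$-cylinder $A$ the functions $X_1,\dots,X_{i-1}$ are constant, and by Lemma
\ref{K}, for any $\phi\ge0$,
\begin{equation}\label{cond}
 \frac1{m(A)}\int_A\phi(X_i)\,dm=\int\phi(R)\,g_A\,dm_0
 \le e^D\int\phi(R)\,dm_0.
\end{equation}
Suppose that $t,B>0$ and $M\in(0,\infty]$ satisfy
\begin{equation}\label{B}
 e^D\int_{\{R\le M\}}Re^{tR}\,dm_0\le B,
\end{equation}
and put $Y_i=X_i1_{\{X_i\le M\}}$. By (\ref{cond}) and the inequality
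$e^y\le1+ye^y$, the average of $e^{tY_i}$ over any $i$-cylinder is at most
$1+tB\le e^{tB}$. By induction on $k$,
\[ \int e^{t(Y_1+\dots+Y_{k-1})}\,dm\le m(\Delta)\,e^{tB(k-1)}. \]
Let $c_0=1/(4B)$ and $k=\lceil c_0n\rceil$. If $\tau_k>n$, then either
$\tau_1>n/2$, or $X_i>M$ for some $i<k$, or $Y_1+\dots+Y_{k-1}>n/2$. Using
$m\{\tau_1=j\}=m_0\{R\ge j\}$, (\ref{cond}) and Markov's inequality for these
three events respectively, we find
\begin{equation}\label{three}
 m\{\tau_k>n\}\le\sum_{j>n/2}m_0\{R\ge j\}
 +m(\Delta)\left(e^Dc_0n\,m_0\{R>M\}+e^{-tn/4}\right).
\end{equation}

In Case 1, take $M=\infty$ and a fixed $t$ so small that the integral in
(\ref{B}) is finite. The right side of (\ref{three}) then decays exponentially.

In Case 2, fix $0<\varepsilon<\alpha-1$. For large $n$ take
$M=\varepsilon n/(4\alpha)>1$ and $t=\varepsilon M^{-1}\log M$. When $R\le M$,
convexity of $u\mapsto M^u$ gives $M^{R/M}\le1+R$, that is,
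$e^{tR}\le(1+R)^\varepsilon$. So (\ref{B}) holds with
$B=e^D\int R(1+R)^\varepsilon dm_0$, which is finite and independent of $n$.
Since $e^{-tn/4}=M^{-\alpha}$, the right side of (\ref{three}) is
$\mathcal{O}(n^{1-\alpha})$.

Finally, $\tau_k$ increases with $k$, so splitting the sum which defines $p_j$
at $k=\lceil c_0n\rceil$ gives
\[ \sum_{j>n}p_j\le\frac{2C_1}{1-\beta}
 \left(m\{\tau_{\lceil c_0n\rceil}>n\}+m(\Delta)\beta^{c_0n}\right). \]
\hfill$\square$

\section{Specific rates}

\begin{prop}\label{rates}
The sequence $a_n$ decays exponentially in Case 1, and is
$\mathcal{O}(n^{1-\alpha})$ in Case 2.
\end{prop}

In both parts of the proof we write $q_j=\min(2ja_N,p_j)$. These coefficients
are bounded by $p_j$, and each tends to zero as $N\to\infty$ by Proposition
\ref{qual}.

\subsection{Exponential return times}

By Lemma \ref{tails}, $\sum p_je^{tj}<\infty$ for some $t>0$. By dominated
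convergence we can fix $N$ with $\sum q_je^{tj}\le\frac12$. Decreasing $t$, we
may also assume that $e^{tN}\le2$. We claim that $a_n\le4e^{-tn}$ for every
integer $n$. For $n\le N$ this holds because $a_n\le2$. For $n>N$, Proposition
\ref{key} and induction give
\[ a_n\le4e^{-tn}\,e^{tN}\sum_{j\ge1}q_je^{tj}\le4e^{-tn}. \]

\subsection{Polynomial return times}

Let $\kappa=\alpha-1$. By dominated convergence we can fix $N\ge1$ with
$\sum q_j\le\frac12\,3^{-\kappa}$. By Lemma \ref{tails} there is
$K\ge2(3N)^\kappa$ such that $\sum_{j>n/3}p_j\le\frac14Kn^{-\kappa}$ for all
$n\ge1$. We claim that $a_n\le Kn^{-\kappa}$ for all $n\ge1$. For $n\le3N$ this
holds because $a_n\le2$. For $n>3N$ and $1\le j\le n/3$ we have
$n/3<n-N-j<n$, so Proposition \ref{key} and induction give
\[ a_n\le K(n/3)^{-\kappa}\sum_{j\le n/3}q_j+2\sum_{j>n/3}p_j
   \le Kn^{-\kappa}. \]
\hfill$\square$

\section{Decay of correlations}
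\label{correlations}

We now finish the proof of Theorem \ref{towerthm}. Given a bounded $\psi$, set
\[ h=\left(\psi-\int\psi\,d\nu\right)\rho,\qquad u_n(\psi)=\|L^nh\|. \]
Then
\[ \mathcal{C}_n(\varphi,\psi;\nu)=\left|\int\varphi\,L^nh\,dm\right|
   \le\|\varphi\|_\infty u_n(\psi), \]
and $u_n(\psi)\to0$ by (\ref{exact}), since $\int h\,dm=0$. As
$\rho\in\mathcal{K}$, we have
\[ |h|\le e^Dv_0(\psi),\qquad v_k(h)\le e^Dv_k(\psi)+C_1\beta^kv_0(\psi). \]
For any $k\ge1$, Lemma \ref{cyl} applied to $E_kh$ gives
\[ u_n(\psi)\le\|h-E_kh\|+\|L^nE_kh\|
   \le m(\Delta)v_k(h)+e^Dv_0(\psi)\int a_{n-\tau_k}\,dm. \]
The last integrand is at most $a_{\lfloor n/2\rfloor}$ where
$\tau_k\le\lceil n/2\rceil$, and at most $2$ elsewhere. So, with $C$ depending
only on the tower,
\[ u_n(\psi)\le C\Bigl(v_k(\psi)+v_0(\psi)\bigl[\beta^k+a_{\lfloor n/2\rfloor}
   +m\{\tau_k>\lceil n/2\rceil\}\bigr]\Bigr). \]

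Each $\tau_k$ is finite and $m(\Delta)<\infty$. Hence, if $k=k_n$ tends to
infinity slowly enough, the expression in square brackets tends to zero, and
we take it as $r_n$. This proves (\ref{main}). In Cases 1 and 2 take
$k_n=\lceil c_0n/2\rceil$. By Lemma \ref{tails} and Proposition \ref{rates},
the bracket then decays exponentially in Case 1, and is
$\mathcal{O}(n^{1-\alpha})$ in Case 2. This proves Theorem \ref{towerthm}, and
with it Corollary \ref{classes}. \hfill$\square$

\section{Central Limit Theorem}

Like Lynch, we deduce the Central Limit Theorem from a result of Liverani
\cite{L}, of which we need the following special case. Let $T$ be an ergodic
non-invertible map preserving a probability measure $\mu$, and let $P$ be the
dual of $\varphi\mapsto\varphi\circ T$ on $\mathcal{L}^2(\mu)$. Suppose $\psi$
is bounded, $\int\psi\,d\mu=0$, and $\sum_n\int|P^n\psi|\,d\mu<\infty$. Then
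$n^{-1/2}\sum_{j<n}\psi\circ T^j$ converges in distribution to a centred normal
law, which is degenerate only if $\psi$ is a coboundary.

For $(F,\nu)$ and $\psi$ as in Corollary \ref{clt}, we have
$P^n\psi=L^n(\psi\rho)/\rho$. Therefore
\[ \int|P^n\psi|\,d\nu=u_n(\psi)
   \le C\left(v_{\lceil cn\rceil}(\psi)+v_0(\psi)n^{1-\alpha}\right). \]
This is summable, which proves the corollary. \hfill$\square$

\section{Applications}

To prove Theorem \ref{mapthm}, lift the observables to the tower. By
(\ref{proj}), the measure $\mu=\pi_*\nu$ is $f$-invariant, and
\[ \mathcal{C}_n(\varphi,\psi;\mu)
   =\mathcal{C}_n(\varphi\circ\pi,\psi\circ\pi;\nu),\qquad
   v_k(\psi\circ\pi)\le\mathcal{R}_{C_\pi\lambda^k}(\psi). \]
Now apply Theorem \ref{towerthm}, taking $C\ge C_\pi$ and
$\theta\in[\lambda^c,1)$. \hfill$\square$

\section{An example}

The exponent $\gamma$ in Corollary \ref{classes} is optimal. Let $G$ be the
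shift on sequences $x=(x_0,x_1,\dots)$ of independent fair signs $\pm1$, and
let $R\equiv1$. For $\gamma>0$ put
\[ \varphi(x)=x_0,\qquad\psi(x)=\sum_{j\ge0}2^{-j\gamma}x_{2^j}. \]
Then $v_n(\psi)=2\sum_{2^j\ge n}2^{-j\gamma}=\mathcal{O}(n^{-\gamma})$, while
$\mathcal{C}_n(\varphi,\psi;\nu)=n^{-\gamma}$ whenever $n$ is a power of $2$.
The term $n^{1-\alpha}$ in Case 2 is in general optimal already for H\"older
observables \cite{S,G}.

\begin{thebibliography}{KKM}

\bibitem[Bo]{B} R. Bowen, \emph{Equilibrium states and the ergodic theory of
Anosov diffeomorphisms}, Lecture Notes in Math. {\bf 470}, Springer (1975).

\bibitem[BM]{BM} J. Buzzi, V. Maume-Deschamps, \emph{Decay of correlations on
towers with non-H\"older continuous Jacobian and non-exponential return time},
arXiv:math/0405134.

\bibitem[FN]{FN} D. Kh. Fuk, S. V. Nagaev, \emph{Probability inequalities for
sums of independent random variables}, Theory Probab. Appl. {\bf 16}, 643--660
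(1971).

\bibitem[G]{G} S. Gou\"ezel, \emph{Sharp polynomial estimates for the decay of
correlations}, Israel J. Math. {\bf 139}, 29--65 (2004).

\bibitem[IM]{IM} C. T. Ionescu Tulcea, G. Marinescu, \emph{Th\'eorie ergodique
pour des classes d'op\'erations non compl\`etement continues}, Ann. of Math.
{\bf 52}, 140--147 (1950).

\bibitem[KKM]{KKM} A. Korepanov, Z. Kosloff, I. Melbourne, \emph{Explicit
coupling argument for non-uniformly hyperbolic transformations}, Proc. Roy.
Soc. Edinburgh Sect. A {\bf 149}, 101--130 (2019); arXiv:1602.03795.

\bibitem[LLY]{LLY} A. Lasota, T.-Y. Li, J. A. Yorke, \emph{Asymptotic
periodicity of the iterates of Markov operators}, Trans. Amer. Math. Soc.
{\bf 286}, 751--764 (1984).

\bibitem[LM]{LM} A. Lasota, M. C. Mackey, \emph{Chaos, fractals, and noise},
2nd ed., Springer (1994).

\bibitem[Li]{L} C. Liverani, \emph{Central limit theorem for deterministic
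systems}, International conference on dynamical systems (Montevideo, 1995),
Pitman Res. Notes Math. {\bf 362}, 56--75 (1996).

\bibitem[Ly]{Ly} V. Lynch, \emph{Decay of correlations for non-H\"older
observables}, arXiv:math/0401432 (2004).

\bibitem[M]{M} V. Maume-Deschamps, \emph{Projective metrics and mixing
properties on towers}, Trans. Amer. Math. Soc. {\bf 353}, 3371--3389 (2001).

\bibitem[MT]{MT} I. Melbourne, D. Terhesiu, \emph{Decay of correlations for
nonuniformly expanding systems with general return times}, Ergodic Theory
Dynam. Systems {\bf 34}, 893--918 (2014); arXiv:1108.5437.

\bibitem[P]{P} M. Pollicott, \emph{Rates of mixing for potentials of summable
variation}, Trans. Amer. Math. Soc. {\bf 352}, 843--853 (2000).

\bibitem[R]{Ru} M. Ruziboev, \emph{Decay of correlations for invertible maps
with non-H\"older observables}, arXiv:1412.1299 (2014).

\bibitem[S]{S} O. Sarig, \emph{Subexponential decay of correlations}, Invent.
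Math. {\bf 150}, 629--653 (2002).

\bibitem[UV]{UV} A. Ullah, H. Vilarinho, \emph{Decay of correlations via
induced weak Gibbs--Markov maps for non-H\"older observables}, Port. Math.
{\bf 83}, 335--365 (2026); arXiv:2403.09528.

\bibitem[Y1]{Y1} L.-S. Young, \emph{Statistical properties of dynamical systems
with some hyperbolicity}, Ann. of Math. {\bf 147}, 585--650 (1998).

\bibitem[Y2]{Y2} L.-S. Young, \emph{Recurrence times and rates of mixing},
Israel J. Math. {\bf 110}, 153--188 (1999).

\end{thebibliography}

\end{document}
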